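\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\ev}{{\rm ev}}
\newcommand{\pr}{{\rm pr}}
\newcommand{\R}{\mathcal R}
\newcommand{\q}{\mathsf q}
\newcommand{\tl}{\mathsf t}
\newcommand{\n}{\mathsf n}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Correlation of invariant vectors for ${\rm GL}(2n)$ and central $L$-values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q$ be odd, let $G=\GL_{2n}(\F_q)$, and let $H=\GL_n(\F_q)\times\GL_n(\F_q)$ and $K=\GL_n(\F_{q^2})$ be the centralizers of two anticommuting elements. We compute Gross's correlation constant $c(\pi;H,K)$ for every irreducible representation $\pi$ of $G$. Suppose that $\pi$ is cuspidal, or more generally an irreducible Deligne--Lusztig representation, and has a $K$-fixed vector. We prove that $c(\pi;H,K)$ is an elementary constant times the central value $L(1,E\otimes\sigma_\pi)$, where $E$ is a fixed elliptic curve over $\F_q(t)$ and $\sigma_\pi$ is an Artin representation of dimension $2n$. The invariant vectors are then orthogonal exactly when $\sigma_\pi$ meets the Mordell--Weil group of $E$, and we make this criterion explicit. For the other representations, the answer is given by Macdonald polynomials evaluated at square roots of the Frobenius eigenvalues in these $L$-functions, together with a positive unipotent factor. This turns a heuristic of Anandavardhanan and Jana for $n=1$ into an identity in every rank.
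\end{abstract}

\maketitle

\section{Introduction}

Waldspurger's formula \cite{wal} relates toric periods on $\GL(2)$ to central $L$-values. In its generalization to $\GL(2n)$, proposed by Guo and Jacquet \cite{guo96}, the split and non-split tori are replaced by $\GL(n)\times\GL(n)$ and by $\GL(n)$ over a quadratic extension. Gross \cite[\S 8]{gro} isolated the representation theoretic question behind such formulas. If an irreducible representation $\pi$ has unique invariant lines for two subgroups $H$ and $K$, spanned by unit vectors $v_H$ and $v_K$, what is the correlation constant $|\langle v_H,v_K\rangle|^2$?

For the two tori of ${\rm PGL}_2(\F_q)$, this question governs the test vector problem in depth zero, as Vatsal showed \cite{vat}. Anandavardhanan and Jana \cite{aj} computed the constant modulo $p$ and gave two sufficient conditions for it to vanish. They also suggested, as an analogy, that it behaves like a central $L$-value. In higher rank, Anandavardhanan \cite{ana} treated ${\rm SO}(2n+1)$ with its two even orthogonal subgroups. The representations occurring there are theta lifts from ${\rm SL}(2)$, and their constants are, up to a ratio of dimensions, those of ${\rm PGL}(2)$. In this paper we solve the problem in the setting of Guo and Jacquet, for all representations, and we identify the $L$-value.

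Let $q=p^f$ be odd and fix a non-square $\alpha\in\F_q^\times$. Let $H$ and $K$ be the centralizers in $G=\GL_{2n}(\F_q)$ of the anticommuting matrices
\[
j_+=\begin{pmatrix}1_n&0\\0&-1_n\end{pmatrix},\qquad j_-=\begin{pmatrix}0&\alpha1_n\\1_n&0\end{pmatrix}.
\]
For an irreducible complex representation $\pi$ of $G$ with character $\chi_\pi$, put
\[
c(\pi)=\frac1{|H||K|}\sum_{h\in H}\sum_{k\in K}\chi_\pi(hk),\qquad C(\pi)=\Pi_n(q^2)\,c(\pi),\qquad \Pi_n(q)=\prod_{i=1}^n(q^i-1).
\]
One always has $\dim\pi^K\le1$, and $c(\pi)=0$ if $\pi^K=0$. Otherwise $c(\pi)=\|P_Hv_K\|^2$, where $P_H$ is the projection to $\pi^H$. This is Gross's constant when $\dim\pi^H=1$.

We write $\times$ for parabolic induction, and $\one,\eta$ for the trivial and quadratic characters of $\F_q^\times$. For a cuspidal $\rho$ and a partition $\lambda$ of $m$, let $\rho[\lambda]$ be the corresponding constituent of $\rho^{\times m}$, labelled so that $\rho[(1^m)]$ is generic. We call a representation $\tau$ of $\GL_{2d}(\F_q)$ \emph{basic} if it is of one of the three types below. In each case $u=q^d$, $T$ is a one dimensional torus over $\F_u$, and $\theta$ is a character of $T(\F_u)$.
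\begin{enumerate}
\item[I.] $\tau=\rho\times\rho^\vee$, where $\rho\not\simeq\rho^\vee$ is the cuspidal representation of $\GL_d(\F_q)$ attached to a character $\theta$ of $\F_u^\times$. Here $T$ is split, $\kappa=u$ and $\tau[\lambda]=\rho[\lambda]\times\rho^\vee[\lambda]$.
\item[II.] $\tau$ is self-dual and cuspidal, attached to the character $\psi(z)=\theta(z^{1-u})$ of $\F_{u^2}^\times$. Here $T$ is the norm one torus, $\kappa=-u$, and $\tau[\lambda]$ is already defined.
\item[III.] $\tau={\rm St}\otimes\eta$, with $d=1$ and $\theta=\eta$. Here $T$ is split, $\kappa=u^2$ and $\tau[\lambda]=\eta[\lambda\cup\lambda]$, where $\lambda\cup\lambda=(\lambda_1,\lambda_1,\lambda_2,\lambda_2,\dots)$.
\end{enumerate}
The irreducible representations with a non-zero $K$-fixed vector are precisely
\begin{equation}\label{eq-pi}
\pi=\one[2\mu]\times\tau_1[\lambda^1]\times\dots\times\tau_r[\lambda^r],
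\end{equation}
where the $\tau_i$ are distinct basic representations (cf. Section \ref{sec-G}). We call $\pi$ \emph{regular} if $\pi=\tau_1\times\dots\times\tau_r$. This includes every irreducible Deligne--Lusztig representation with a $K$-fixed vector, and for $n=1$ it excludes only the trivial representation. Define two signs by
\[
(\varepsilon_\tau,\delta_\tau)=\begin{cases}(\theta(-1),(-1)^{d-1})&\text{if $T$ is split,}\\(-\theta(-1),(-1)^d)&\text{if $T$ is non-split.}\end{cases}
\]

Now let $k=\F_q(t)$ and consider the elliptic curve
\[
E:\quad Y^2=(t+2)X(X^2+tX+1).
\]
The map $y\mapsto t=y+y^{-1}$ on $T$ makes $\F_u(T)$ an extension of $k$ of degree $2d$. The Lang isogeny gives a Galois character of $\F_u(T)$ whose value at a closed point $y\in T$ of degree $r$ is $\delta_\tau^r\,\theta({\rm Nm}_{\F_{u^r}/\F_u}y)$. Let $\sigma_\tau$ be the Artin representation of $k$ induced from this character. For regular $\pi$, put $\sigma_\pi=\bigoplus_i\sigma_{\tau_i}$. The centre of the functional equation of $L(s,E\otimes\sigma_\pi)$ is $s=1$.

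\begin{theorem}\label{thm1}
Let $\pi$ be a regular representation of $\GL_{2n}(\F_q)$. Then
\[
|\langle v_H,v_K\rangle|^2=q^{-n^2}\prod_{i=1}^n(1-q^{-2i})^{-1}\cdot L(1,E\otimes\sigma_\pi).
\]
The sign in the functional equation of $L(s,E\otimes\sigma_\pi)$ is $\prod_i\varepsilon_{\tau_i}$.
\end{theorem}

To treat all representations we use the Macdonald polynomials $P_\lambda(x;\q,\tl)$ and their modified versions $\widetilde H_\lambda(x;\q,\tl)$. We write $\n(\lambda)=\sum(i-1)\lambda_i$ and $(a;\q)_m=\prod_{0\le i<m}(1-a\q^i)$. We also put
\[
c_\lambda=\prod(1-\q^a\tl^{l+1}),\qquad c'_\lambda=\prod(1-\q^{a+1}\tl^l),
\]
where the products are over the boxes of $\lambda$, with arm $a$ and leg $l$.

\begin{theorem}\label{thm2}
Let $\pi$ be as in \eqref{eq-pi}.
\begin{enumerate}
\item $C(\pi)=C(\one[2\mu])\prod_iC(\tau_i[\lambda^i])$.
\item Let $\tau$ be basic and choose $z$ with $(z+z^{-1})^2=L(1,E\otimes\sigma_\tau)$. Then
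\[
C(\tau[\lambda])=u^{|\lambda|}\,\widetilde H_\lambda(z,z^{-1};u,\kappa^{-1})^2.
\]
\item With $(\q,\tl)=(q^{-2},q^{-1})$, the unipotent factors are determined by
\[
\sum_\lambda C(\one[2\lambda])\frac{\q^{|\lambda|+\n(\lambda')}}{c'_\lambda}P_\lambda(x;\q,\tl)=\prod_i\frac1{1-x_i}\prod_{i<k}\frac{(\tl x_ix_k;\q)_\infty}{(x_ix_k;\q)_\infty},
\]
and they are all positive.
\end{enumerate}
\end{theorem}

Since $\widetilde H_{(1)}=z+z^{-1}$, the formula in Theorem \ref{thm1} is the case $\mu=\emptyset$, $\lambda^i=(1)$.

Following \cite{chu}, we say that $p$ is \emph{balanced} modulo $2e$ if every coset of $\langle p\rangle$ in $(\mathbb Z/2e\mathbb Z)^\times$ has as many elements in $(0,e)$ as in $(e,2e)$.

\begin{theorem}\label{thm3}
For a regular $\pi=\tau_1\times\dots\times\tau_r$, the following are equivalent.
\begin{enumerate}
\item $\langle v_H,v_K\rangle=0$.
\item $\sigma_\pi$ has a constituent in common with $E(k^{\rm sep})\otimes\mathbb C$.
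\item For some $\tau=\tau_i$, either $\varepsilon_\tau=-1$, or $\delta_\tau=1$ and $p$ is balanced modulo twice the order of $\theta$.
\end{enumerate}
\end{theorem}

\begin{corollary}
Let $n$ be odd and let $\pi$ be a self-dual cuspidal representation of $\GL_{2n}(\F_q)$. Then $\langle v_H,v_K\rangle=0$ if and only if $\varepsilon_\pi=-1$.
\end{corollary}

\begin{remark}
The corollary fails for $n=2$, even over a prime field (cf. \S\ref{ex-13}). For $n=1$, the sign $\varepsilon_\tau$ is that of \cite{aj}. When $n=1$ and $f$ is odd, Theorem \ref{thm3} shows that this sign is the only obstruction, as expected in \cite{aj}. Indeed, if $T$ is split and $\varepsilon_\tau=1$, then twice the order of $\theta$ divides $q-1$, while a balanced subgroup has even order.
\end{remark}

\begin{remark}
For non-regular $\pi$, Theorem \ref{thm2} reduces orthogonality to the vanishing of an explicit polynomial in $z+z^{-1}$. We do not classify the zeros of these polynomials.
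\end{remark}

The proof runs as follows. The functions $g\mapsto\langle v_H,\pi(g)v_K\rangle$, for all $n$ at once, lie in a Hall algebra, and evaluation at the anticommuting pair is a character of this algebra (Section \ref{sec-elem}). For the Speh representations $\tau[(m)]$ we construct the invariant vectors and find a three term recurrence for their inner products (Section \ref{sec-speh}). This determines the constants of all the $\tau[\lambda]$ in terms of that of $\tau$ (Section \ref{sec-proof}). A self-dual cuspidal $\tau$ has no induced model, so we double it. Running the recurrence backwards in $\tau\times\tau$ expresses $c(\tau)$ through a matrix character sum which can be evaluated (Section \ref{sec-basic}). The $L$-functions enter in Section \ref{sec-L}.

We rely on the multiplicity formulas of Bannai--Tanaka \cite{bt} and Henderson \cite{hen03}, and on the arithmetic of the Legendre curve due to Ulmer \cite{ulm} and Concei\c c\~ao--Hall--Ulmer \cite{chu}. The use of symmetric functions for finite symmetric spaces goes back to \cite{bks,hen01}; see also \cite{he}. For $n=1$ the character sums are special values of Legendre and Soto-Andrade sums (cf. \cite{chen}), and their expression by two Jacobi sums is a finite field form of Kummer's theorem (cf. \cite{greene}).

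\section{Elementary lemmas}\label{sec-elem}

All representations are unitary, and $\GL_N$ means $\GL_N(\F_q)$. A representation $\sigma$ of $\GL_N$ attaches a Hilbert space $\sigma(W)$ to every $N$-dimensional space $W$, functorially for isomorphisms. In these terms
\[
(\sigma_1\times\sigma_2)(V)=\bigoplus_W\sigma_1(W)\otimes\sigma_2(V/W),
\]
an orthogonal sum over the subspaces $W$ of the appropriate dimension. We write $v(W)$ for the component at $W$ of a vector $v$.

A \emph{structure} on $V$ is an endomorphism $j$ with $j^2=1$ (sign $+$) or $j^2=\alpha$ (sign $-$). It is \emph{neutral} if it is conjugate to $j_\pm$; this is automatic for the sign $-$. Let $Z_n^\pm$ be the centralizer of $j_\pm$ in $\GL_{2n}$. A vector $v\in\sigma$ fixed by the centralizer of a structure gives, by transport, a vector $v_j\in\sigma(V)$ for every isomorphic $(V,j)$. We put $v_j=0$ for the other structures of the same sign. Given two such vectors $v$ and $w$ of the same sign, we define $v*w$ in the induced representation by
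\[
(v*w)_j(W)=\begin{cases}v_{j|W}\otimes w_{j|V/W}&\text{if $jW=W$,}\\0&\text{otherwise.}\end{cases}
\]

A \emph{module} is a triple $M=(V,j,j')$, where $j$ has a fixed sign $\pm$ and $j'$ has sign $-$. It is neutral if $j$ is. Let $\R^\pm$ be the space of finitely supported functions on isomorphism classes of modules, with
\[
(g_1*g_2)(M)=\sum_{N\subset M}g_1(N)g_2(M/N),\qquad (g_1,g_2)=\sum_{[M]}\frac{g_1(M)\overline{g_2(M)}}{|\Aut M|}.
\]
Let $\Delta$ be the adjoint of the product. For an irreducible $\pi$, let $\R_\pi^\pm$ be the span of the functions $[v,w](M)=\langle v_j,w_{j'}\rangle$, for invariant vectors $v,w\in\pi$ as above.

\begin{lemma}\label{lem-hall}
\begin{enumerate}
\item $\R^\pm$ is the orthogonal sum of the $\R_\pi^\pm$. If $v\in\pi^{Z_n^\pm}$ and $w\in\pi^{Z_n^-}$, then
\[
\|[v,w]\|^2=\frac{|\GL_{2n}|\,\|v\|^2\|w\|^2}{|Z_n^\pm||Z_n^-|\dim\pi}.
\]
\item $[v_1,w_1]*[v_2,w_2]=[v_1*v_2,w_1*w_2]$. Hence $\R^\pm_{\pi_1}*\R^\pm_{\pi_2}\subset\sum_{\pi\subset\pi_1\times\pi_2}\R^\pm_\pi$.
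\item If $\Delta g_1$ and $\Delta g_2$ are supported on pairs of neutral modules, then $\Delta(g_1*g_2)=\Delta g_1*\Delta g_2$. The value of $\Delta g$ on a pair of neutral modules is the average of $g$ over their extensions.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is Schur orthogonality, and (2) is immediate from the definitions. For (3), note that modules are the finite dimensional representations of a free product of two separable algebras, which is hereditary. There is an exact sequence
\[
0\to{\rm Hom}(M,N)\to{\rm Hom}_j(M,N)\oplus{\rm Hom}_{j'}(M,N)\to{\rm Hom}_{\F_q}(M,N)\to{\rm Ext}^1(M,N)\to0.
\]
So the Euler form vanishes on neutral modules. Green's theorem \cite{green95} (see also \cite[Lecture 1]{sch}) says that $\Delta$ is multiplicative up to a twist by the Euler form, and the twist is trivial here. The last assertion is Riedtmann's formula for Hall numbers.
\end{proof}

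Let $S=(\F_q^2,j_+,j_-)$. Its two operators generate $M_2(\F_q)$, so the submodules of $S^n$ correspond to the subspaces of $\F_q^n$. Therefore
\[
\ev(g)=\sum_ng(S^n)/\Pi_n(q)
\]
is a ring homomorphism $\R^+\to\mathbb C$. Suppose that $\pi^H$ and $\pi^K$ are lines, and let $g$ be a non-zero multiple of $[v_H,v_K]$. Since $c(\pi)=|[v_H,v_K](S^n)|^2$, Lemma \ref{lem-hall} (1) gives
\begin{equation}\label{eq-C}
C(\pi)=\frac{q^n\,\Pi_{2n}(q)}{\dim\pi}\cdot\frac{|\ev(g)|^2}{\|g\|^2}.
\end{equation}

We next recall some facts from \cite[Chapter VI]{mac}. Let $\q,\tl\in(-1,1)$ be non-zero. Give the ring $\Lambda$ of symmetric functions Macdonald's scalar product, which is positive definite, and define $g_m$ by
\begin{equation}\label{eq-g}
\sum_mg_mX^m=\exp\sum_{r\ge1}\frac{1-\tl^r}{1-\q^r}\,\frac{p_rX^r}r.
\end{equation}
The products $g_\mu$ form the basis dual to the monomial functions $m_\mu$. The basis $Q_\lambda$ dual to $P_\lambda$ is orthogonal, and $Q_\lambda\in g_\lambda+\sum_{\mu>\lambda}\mathbb Rg_\mu$ for the dominance order. The integral form $J_\lambda=c'_\lambda Q_\lambda$ has $\|J_\lambda\|^2=c_\lambda c'_\lambda$. The substitution $p_r\mapsto p_r/(1-\tl^r)$ takes $J_\lambda$ to $\sum_\mu K_{\mu\lambda}(\q,\tl)s_\mu$, and by definition
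\[
\widetilde H_\lambda(x;\q,\tl)=\tl^{\n(\lambda)}\sum_\mu K_{\mu\lambda}(\q,\tl^{-1})s_\mu(x).
\]
This is a polynomial in $\q$ and $\tl$, and $\widetilde H_\lambda(1,0;\q,\tl)=1$.

\begin{lemma}\label{lem-mac}
Let $\pi_\lambda$ be distinct irreducible representations, indexed by partitions, such that each $\R^\pm_{\pi_\lambda}$ is a line supported on neutral modules. Let $g'_m\in\R^\pm_{\pi_{(m)}}$, with $g'_0=1$. Assume that
\begin{enumerate}
\item[(a)] $\Delta g'_m=\sum_ig'_i\otimes g'_{m-i}$ and $\|g'_m\|^2=(\tl;\q)_m/(\q;\q)_m$;
\item[(b)] every constituent of $\pi_{(\mu_1)}\times\pi_{(\mu_2)}\times\cdots$ with a $K$-fixed vector is a $\pi_\lambda$ with $\lambda\ge\mu$.
\end{enumerate}
Then $g_m\mapsto g'_m$ extends to an isometric ring homomorphism $\Lambda\to\R^\pm$, which takes $J_\lambda$ into $\R^\pm_{\pi_\lambda}$.
\end{lemma}

\begin{proof}
For compositions $\mu$ and $\nu$, Lemma \ref{lem-hall} (3) and (a) give
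\[
(g'_{\mu_1}*g'_{\mu_2}*\cdots,\;g'_{\nu_1}*g'_{\nu_2}*\cdots)=\sum_{(a_{ik})}\prod_{i,k}\|g'_{a_{ik}}\|^2.
\]
Here the sum is over matrices of non-negative integers with row sums $\mu$ and column sums $\nu$. The same formula holds for the $g_m$ in $\Lambda$. Hence $g'_a*g'_b-g'_b*g'_a$ has norm zero, and we get an isometric homomorphism.

By (b) and a dimension count, it takes the span of the $g_\mu$ with $\mu\ge\lambda$ onto $\bigoplus_{\mu\ge\lambda}\R^\pm_{\pi_\mu}$. The same holds with strict inequalities. Now $J_\lambda$ lies in the first span and is orthogonal to the second.
\end{proof}

\begin{lemma}\label{lem-spec}
Let $\q=u^{-1}$ and let $\epsilon:\Lambda\to\mathbb C$ be a ring homomorphism. Suppose that $Y(X)=\sum\epsilon(g_m)X^m$ satisfies $Y(uX)=(1+z_1X)(1+z_2X)Y(X)$. Then
\[
\epsilon(J_\lambda)=u^{-|\lambda|-\n(\lambda')}\widetilde H_\lambda(z_1,z_2;u,\tl).
\]
\end{lemma}

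\begin{proof}
Taking logarithms in \eqref{eq-g}, we find $\epsilon(p_r)=(-1)^{r-1}u^{-r}(z_1^r+z_2^r)/(1-\tl^r)$. Thus $\epsilon(J_\lambda)=u^{-|\lambda|}\sum_\mu K_{\mu\lambda}(\q,\tl)s_{\mu'}(z_1,z_2)$. Now apply the symmetry
\[
K_{\mu\lambda}(\q,\tl)=\q^{\n(\lambda')}\tl^{\n(\lambda)}K_{\mu'\lambda}(\q^{-1},\tl^{-1})
\]
of \cite[VI.8]{mac}.
\end{proof}

\section{$G=\GL_{2n}(\F_q)$}\label{sec-G}

By Green \cite{green55} (see \cite[Chapter IV]{mac}), an irreducible representation $\pi$ is uniquely a product of representations $\rho[\lambda_\rho]$ over distinct cuspidal $\rho$. The product $\rho[\mu]\times\rho[\nu]$ decomposes as the product $s_\mu s_\nu$ of Schur functions does. If $\rho$ is a representation of $\GL_D$ and $Q=q^D$, then
\[
\dim\rho[\lambda]=\Pi_{D|\lambda|}(q)\,Q^{\n(\lambda)}\prod_h(Q^h-1)^{-1},
\]
where $h$ runs over the hook lengths of $\lambda$. We use the following multiplicity formulas \cite{bt,hen03}. Call $\pi$ \emph{admissible} if $\lambda_\rho=\lambda_{\rho^\vee}$ for all $\rho$ and all columns of $\lambda_\eta$ have even length.
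\begin{enumerate}
\item[(M1)] If $\pi$ is admissible and all rows of $\lambda_\one$ have even length, then $\dim\pi^K=1$. Otherwise $\pi^K=0$.
\item[(M2)] If $\pi$ is admissible and $a+b=2n$, then $\dim\pi^{\GL_a\times\GL_b}$ is the number of signed tableaux of shape $\lambda'_\one$ and signature $a-b$. If $\pi$ is not admissible, this dimension is zero.
\end{enumerate}
All we need about the number in (M2) is that it depends only on $\lambda_\one$ and $a-b$, and that for $\lambda_\one=\emptyset$ it is $1$ if $a=b$ and $0$ otherwise. The classification \eqref{eq-pi} is a restatement of (M1).

For a basic $\tau$ we always take
\[
(\q,\tl)=(u^{-1},\kappa^{-1}).
\]
The hook formula then has the same shape in all three types:
\begin{equation}\label{eq-dim}
\dim\tau[\lambda]=\frac{\Pi_{2dm}(q)\,u^{-2m-2\n(\lambda')}}{c_\lambda c'_\lambda},\qquad m=|\lambda|.
\end{equation}
Indeed, a box with hook length $h=a+l+1$ contributes to $c_\lambda c'_\lambda$ the factor $(1-u^{-h})^2$ in type I and $1-u^{-2h}$ in type II. In type III it contributes $(1-u^{-a-2l-1})(1-u^{-a-2l-2})$, and these exponents give the hook lengths of $\lambda\cup\lambda$.

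Part (1) of Theorem \ref{thm2} follows from the next proposition.

\begin{proposition}\label{prop-mult}
Let $\pi_1$ and $\pi_2$ be irreducible representations of $\GL_{2n_1}$ and $\GL_{2n_2}$ with $K$-fixed vectors. Assume that their cuspidal supports are disjoint and that $\one$ is not in the support of $\pi_2$. Then $C(\pi_1\times\pi_2)=C(\pi_1)C(\pi_2)$.
\end{proposition}

\begin{proof}
Put $\pi=\pi_1\times\pi_2$ and $B(q)=\Pi_{n_1+n_2}(q)/\Pi_{n_1}(q)\Pi_{n_2}(q)$. Let $w_i\in\pi_i^K$ and $v_2\in\pi_2^H$ be unit vectors. By (M1), $w_1*w_2$ spans $\pi^K$, and its squared norm is $B(q^2)$. The map $v\mapsto v*v_2$ from $\pi_1^H$ to $\pi^H$ multiplies squared norms by $B(q)^2$, and it is onto by (M2). Finally,
\[
\langle v*v_2,w_1*w_2\rangle=B(q)\langle v,w_1\rangle\langle v_2,w_2\rangle.
\]
Letting $v$ run through an orthonormal basis, we get $c(\pi)=c(\pi_1)c(\pi_2)/B(q^2)$.
\end{proof}

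\section{Speh representations}\label{sec-speh}

Fix a basic $\tau$ and put $\tau_m=\tau[(m)]$. The Littlewood--Richardson rule, with (M1) and (M2), gives the following facts in each of the three types.
\begin{enumerate}
\item[(S1)] $\tau_m$ occurs once in $\tau^{\times m}$, and this copy lies in every $\tau_i\times\tau_{m-i}$.
\item[(S2)] If $\tau_m\subset\pi_1\times\pi_2$, where $\pi_1,\pi_2$ are irreducible with $K$-fixed vectors, then $(\pi_1,\pi_2)=(\tau_i,\tau_{m-i})$ for some $i$.
\item[(S3)] For $m\ge2$, the $H$-fixed and the $K$-fixed subspaces of $\tau\times\tau_{m-1}$ are two dimensional. They come from $\tau[(m)]$ and $\tau[(m-1,1)]$.
\end{enumerate}
For instance, in type III a Levi subgroup sees $\eta[(m,m)]$ only through the pairs $\eta[(a,b)]\otimes\eta[(m-b,m-a)]$, and (M1) forces $a=b$.

Let $\pr$ denote the orthogonal projection to $\tau_m$. By Schur's lemma, its compression to any one summand $\tau(W)\otimes\tau_{m-1}(V/W)$ is a scalar. Taking traces and using \eqref{eq-dim}, we see that the scalar is
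\begin{equation}\label{eq-r}
r_m=\frac{\dim\tau_m}{\dim(\tau\times\tau_{m-1})}=u^{2-2m}\frac{(1-\q)(1-\tl)}{(1-\q^m)(1-\tl\q^{m-1})}.
\end{equation}

Define $I:\sigma_1\times\sigma_2\to\sigma_2\times\sigma_1$ by $(Iv)(W)=\sum_{W'}v(W')$. Here $W'$ runs over the complements of $W$, and we identify $W'$ with $V/W$ and $V/W'$ with $W$.

\begin{lemma}\label{lem-I}
The endomorphism $I$ of $\tau\times\tau$ acts on $\tau_2$ by $q^{2d^2}u$.
\end{lemma}

\begin{proof}
We use the standard relations among these operators \cite{hl}. Let $\rho,\rho'$ be cuspidal representations of $\GL_D$. If $\rho\not\simeq\rho'$, then $I^2=q^{D^2}$ on $\rho\times\rho'$. On $\rho\times\rho$ we have
\[
I^2=q^{D^2}+\omega_\rho(-1)\frac{|\GL_D|}{\dim\rho}\,I,
\]
where $\omega_\rho$ is the central character. The eigenvalues are $\omega_\rho(-1)q^{D(D+1)/2}$ and $-\omega_\rho(-1)q^{D(D-1)/2}$. Since $I$ has trace zero, the first belongs to the smaller constituent $\rho[(2)]$. This settles type II, where $D=2d$ and $\omega_\rho=1$.

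In the other two types $I=I_2I_1I_3I_2$, where $I_i$ exchanges the $i$-th and $(i+1)$-st cuspidal factors. In type I, the operator $I_2$ takes $\tau_2$ to $\rho[(2)]\times\rho^\vee[(2)]$, so the scalar is $q^{d^2}q^{d(d+1)}$.

In type III, the $T_i=\eta(-1)I_i$ are the usual generators of the Hecke algebra of $S_4$, and $\tau\times\tau$ is cut out by $T_1=T_3=-1$. On the two dimensional module labelled $(2,2)$ we have $T_1=T_3$, and the element $(T_1T_2)^3=T_1^2\cdot T_2T_1^2T_2$ acts by $q^3$. So the scalar is $q^3$.
\end{proof}

Since $\tau$ is self-dual and $\tau^K$ is a line, $\tau$ has a real form. By (S1), so has each $\tau_m\subset\tau^{\times m}$. For each sign choose a real unit vector $v=v^\pm\in\tau^{Z_d^\pm}$. There are signs $\iota=\iota_\pm$ such that
\[
v_{-j}=\iota\,v_j.
\]
Call a subspace $W\subset V$ of dimension $2d$ \emph{generic} for $j$ if $W\cap jW=0$. In that case $\widehat W=W+jW$ is stable and neutral, and $j$ induces an isomorphism $W\to\widehat W/W$. We put
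\[
\Omega_W=\sum_ie_i\otimes je_i\in\tau(W)\otimes\tau(\widehat W/W),
\]
where $(e_i)$ is a real orthonormal basis of $\tau(W)$.

Fix a sign. Let $v_0=1$ and $v_1=v$. Suppose that $m\ge2$ and that invariant vectors $v_{m-1}\in\tau_{m-1}$ and $v_{m-2}\in\tau_{m-2}$ have been defined. We define two invariant vectors in $\tau\times\tau_{m-1}$. The first is $\xi_m=v*v_{m-1}$. The second, $\zeta_m$, is supported on the generic $W$, where
\[
\zeta_m(W)=r_{m-1}^{-1}(1\otimes\pr)(\Omega_W\otimes v_{m-2}).
\]
Here $\Omega_W\otimes v_{m-2}$ is placed in the summand of $\tau(W)\otimes(\tau\times\tau_{m-2})(V/W)$ indexed by $\widehat W/W$. Thus the component of $\zeta_m(W)$ at $\widehat W/W$ is $\Omega_W\otimes v_{m-2}$, and $\|\zeta_m(W)\|^2=r_{m-1}^{-1}\dim\tau\,\|v_{m-2}\|^2$.

\begin{proposition}\label{prop-v}
Put $b=b_\pm=\iota_\pm(u-1)/|Z_d^\pm|$. Then $v_m=\xi_m+b\zeta_m$ lies in $\tau_m$.
\end{proposition}

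\begin{proof}
By (S3), the invariant line of $\tau_m$ is spanned by some $a'\xi_m+b'\zeta_m$. Take its component at a stable neutral subspace of dimension $4d$. This is $(a'\xi_2+b'\zeta_2)\otimes v_{m-2}$, and by (S1) it lies in $\tau_2\otimes\tau_{m-2}$. So it suffices to treat $m=2$.

Let $V=W\oplus W_0$, with both summands stable and neutral of dimension $2d$. The complements $W'$ of $W$ are the graphs of the maps $\phi:W_0\to W$. Write $\phi=\phi^++\phi^-$, where $\phi^+$ commutes and $\phi^-$ anticommutes with $j$. There are $q^{2d^2}$ choices for $\phi^+$. The map $W'\to V/W'$ induced by $j$ is identified with $2j\phi^-:W_0\to W$.

Hence $W'$ is stable if and only if $\phi^-=0$. It is generic if and only if $\phi^-$ is invertible, which leaves $|Z_d^\pm|$ choices for $\phi^-$. In the generic case $2j\phi^-$ carries $j$ to $-j$, so $\Omega_{W'}$ pairs with $v\otimes v$ to give $\iota$. Now pair $I(a'\xi_2+b'\zeta_2)(W)$ with $v\otimes v$. Lemma \ref{lem-I} gives
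\[
q^{2d^2}u\,a'=q^{2d^2}\bigl(a'+\iota\,|Z_d^\pm|\,b'\bigr),
\]
that is, $b'=ba'$.
\end{proof}

The number of stable flags in $\F_q^{2dm}$ with neutral quotients of dimension $2d$ is
\[
N_m^\pm=|Z_{dm}^\pm|\,|Z_d^\pm|^{-m}q^{-d^2m(m-1)}.
\]

\begin{proposition}\label{prop-norm}
For both signs, $\|v_m^\pm\|^2=N_m^\pm\nu_m$, where
\[
\nu_m=\prod_{i=0}^{m-1}\frac{u^i-\tl}{1-\tl}=u^{m(m-1)/2}\frac{(\tl;\q)_m}{(1-\tl)^m}.
\]
\end{proposition}

\begin{proof}
By \eqref{eq-r}, these numbers satisfy
\begin{equation}\label{eq-nu}
\frac{\nu_{m-1}}{\nu_mr_m}=\frac{u^m-1}{u-1}.
\end{equation}
In dimension $2d(m+1)$ there are $N_{m+1}/N_m$ stable neutral subspaces of dimension $2d$. The number of generic subspaces is
\[
\frac{|Z_{d(m+1)}|}{|\GL_{2d}|\,|Z_{d(m-1)}|\,q^{4d^2(m-1)}}=\frac{N_{m+1}}{N_{m-1}}\cdot\frac{|Z_d|^2u^{2d}}{|\GL_{2d}|}.
\]
By induction and Proposition \ref{prop-v},
\[
\frac{\|v_{m+1}\|^2}{N_{m+1}}=\nu_m+\frac{u^{2d}(u-1)^2\dim\tau}{|\GL_{2d}|}\cdot\frac{\nu_{m-1}}{r_m}=\nu_m+\frac{u-1}{1-\tl}\cdot\frac{\nu_{m-1}}{r_m}.
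\]
In the last step we used \eqref{eq-dim} and $|\GL_{2d}|=u^{2d-1}\Pi_{2d}(q)$. By \eqref{eq-nu}, the right side is $\nu_m(u^m-\tl)/(1-\tl)=\nu_{m+1}$.
\end{proof}

The component of $v_m$ at each of the $N_m$ flags is $v^{\otimes m}$. It follows that
\begin{equation}\label{eq-proj}
\pr(v*\dots*v)=v_m/\nu_m,\qquad \pr(\xi_m)=\nu_{m-1}v_m/\nu_m.
\end{equation}
Define $\beta>0$ by $\beta^2=u^{1-2d}|Z_d^+||Z_d^-|=\Pi_d(q)^2\Pi_d(q^2)/u$, and put
\[
h_m=[v_m^+,v_m^-]/\nu_m\in\R^+_{\tau_m},\qquad y_m=\beta^m\ev(h_m),\qquad x=y_1.
\]
Then $x$ is real and
\begin{equation}\label{eq-x}
C(\tau)=ux^2.
\end{equation}
On $S^d$, the operator $j_\mp$ fixes $v^\mp$ and multiplies $v^\pm$ by $\iota_\pm$. Therefore
\begin{equation}\label{eq-sign}
x=0\quad\text{unless}\quad\iota_+=\iota_-=1.
\end{equation}

\begin{proposition}\label{prop-rec}
For $m\ge1$ we have $y_{m+1}=xy_m+\iota_+\iota_-(u^m-1)y_{m-1}$.
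\end{proposition}

\begin{proof}
We work on $V=S^{d(m+1)}$ and abbreviate $h_i(S^{di})$ to $h_i$. By \eqref{eq-proj},
\[
\nu_mh_{m+1}=\langle v_{m+1}^+,\xi_{m+1}^-\rangle=\sum_{j_-W=W}\langle v_{m+1}^+(W),v^-\otimes v_m^-\rangle.
\]
Only those $W$ contribute which are stable or generic for $j_+$. If $W$ is stable, it is a submodule $S^d$, and it contributes $h_1\nu_mh_m$.

If $W$ is generic, then $\widehat W=W+j_+W$ is a submodule $S^{2d}$, because $j_+$ and $j_-$ anticommute. The subspaces $W$ with a given $\widehat W$ form one orbit of $\Aut(S^{2d})=\GL_{2d}$, with stabilizer $\GL_d(\F_{q^2})$. The component of $v_m^-$ at $\widehat W/W$ is $v^-\otimes v_{m-1}^-$. Moreover $\langle\Omega_W,v^-\otimes v^-\rangle=\iota_-$, since $j_+$ carries $j_-$ to $-j_-$. So such a $W$ contributes $b_+\iota_-r_m^{-1}\nu_{m-1}h_{m-1}$.

Counting submodules, we get
\[
\ev(h_{m+1})=\ev(h_1)\ev(h_m)+\frac{|\GL_{2d}|\,b_+\iota_-}{\Pi_{2d}(q)\,|Z_d^-|}\cdot\frac{\nu_{m-1}}{\nu_mr_m}\,\ev(h_{m-1}).
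\]
By \eqref{eq-nu}, the last coefficient is $\iota_+\iota_-(u^m-1)/\beta^2$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec-proof}

\subsection{The representations $\tau[\lambda]$}\label{sub-tau}

We apply Lemma \ref{lem-mac} to $\pi_\lambda=\tau[\lambda]$ and
\[
g'_m=\beta^mh_m/\Pi_m(u).
\]
Each $\R^+_{\tau[\lambda]}$ is a line supported on neutral modules, by (M1) and (M2). Condition (b) is the triangularity of Kostka numbers. In type III we also use that $\lambda\cup\lambda\ge\mu\cup\mu$ implies $\lambda\ge\mu$.

Lemma \ref{lem-hall} (1), Proposition \ref{prop-norm} and \eqref{eq-dim} give
\[
\|h_m\|^2=\frac{N_m^+N_m^-\,|\GL_{2dm}|}{|Z_{dm}^+||Z_{dm}^-|\dim\tau_m}=\beta^{-2m}u^{m(m+1)}(\tl;\q)_m(\q;\q)_m.
\]
Since $\Pi_m(u)=u^{m(m+1)/2}(\q;\q)_m$, the norm of $g'_m$ is as required in (a).

By (S2) and Lemma \ref{lem-hall} (2), we have $\Delta g'_m=\sum_i\gamma_i\,g'_i\otimes g'_{m-i}$ for some scalars $\gamma_i$. By \eqref{eq-proj}, the component of $h_1^{*m}$ in $\R^+_{\tau_m}$ is $h_m/\nu_m$. Hence
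\[
((g'_1)^{*m},g'_m)=\frac{\beta^{2m}\|h_m\|^2}{(u-1)^m\Pi_m(u)\nu_m}=\Bigl(\frac{1-\tl}{1-\q}\Bigr)^m.
\]
Pairing $\Delta g'_m$ with $(g'_1)^{*i}\otimes(g'_1)^{*(m-i)}$ now shows that $\gamma_i=1$. So Lemma \ref{lem-mac} applies.

Put $Y(X)=\sum\ev(g'_m)X^m=\sum y_mX^m/\Pi_m(u)$. Proposition \ref{prop-rec} says that
\[
Y(uX)=(1+xX+\iota_+\iota_-X^2)Y(X).
\]
Factor the quadratic as $(1+z_1X)(1+z_2X)$. Take for $g$ in \eqref{eq-C} the image of $J_\lambda$. By \eqref{eq-dim} and Lemma \ref{lem-spec},
\[
C(\tau[\lambda])=u^{3|\lambda|+2\n(\lambda')}|\ev(g)|^2=u^{|\lambda|}\,|\widetilde H_\lambda(z_1,z_2;u,\kappa^{-1})|^2.
\]
If $\iota_+\iota_-=1$, then $\{z_1,z_2\}=\{z,z^{-1}\}$ with $z+z^{-1}=x$. Otherwise $x=0$ by \eqref{eq-sign}, and the same holds after multiplying both $z_i$ by $\sqrt{-1}$, which does not change the absolute value. Also, $\widetilde H_\lambda(z,z^{-1};u,\kappa^{-1})$ is a real polynomial in $x$ which is even or odd.

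In view of \eqref{eq-x}, Part (2) of Theorem \ref{thm2} is reduced to the identity
\begin{equation}\label{eq-goal}
C(\tau)=u\,L(1,E\otimes\sigma_\tau).
\end{equation}
We prove this in Sections \ref{sec-basic} and \ref{sec-L}.

\subsection{Unipotent representations}

Now $(\q,\tl)=(q^{-2},q^{-1})$ and we work in $\R^-$. Let $g'_m$ be the function equal to $1$ on all modules of dimension $2m$. It spans $\R^-_{\one[(2m)]}$, and
\begin{equation}\label{eq-ratio}
\|g'_m\|^2=\frac{|\GL_{2m}(\F_q)|}{|\GL_m(\F_{q^2})|^2}=\frac{(\tl;\q)_m}{(\q;\q)_m}.
\end{equation}
By Lemma \ref{lem-hall} (3), $\Delta g'_m=\sum g'_i\otimes g'_{m-i}$. So Lemma \ref{lem-mac} applies with $\pi_\lambda=\one[2\lambda]$.

The map $\epsilon(g)=\sum_ng(\F_q^{2n},j_-,j_-)/\Pi_n(q^2)$ is a ring homomorphism, and $\epsilon(g'_m)=1/\Pi_m(q^2)$. Lemma \ref{lem-spec}, with $u=q^2$ and $(z_1,z_2)=(1,0)$, shows that $\epsilon$ takes the value $\q^{|\lambda|+\n(\lambda')}/c'_\lambda$ on the image of $Q_\lambda$.

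For a composition $\mu$ of $n$, let $\mathcal Y$ be the set of $j_-$-stable flags with quotients of dimensions $2\mu_i$. Let $\Xi$ be its characteristic function on the set of all flags of this type, and let $\Xi_\lambda$ be the $\one[2\lambda]$-isotypic component of $\Xi$. The image of $g_\mu$ is $[\Xi,\Xi]=\sum_\lambda[\Xi_\lambda,\Xi_\lambda]$. On the other hand $g_\mu=\sum_\lambda P_{\lambda\mu}Q_\lambda$, where $P_{\lambda\mu}$ is the coefficient of $x^\mu$ in $P_\lambda$. Applying $\epsilon$ to each component gives
\[
\|\Xi_\lambda\|^2=\Pi_n(q^2)\,P_{\lambda\mu}\,\q^{n+\n(\lambda')}/c'_\lambda.
\]
As $\Xi_\lambda$ is fixed by $K$, we have $\|P_H\Xi_\lambda\|^2=c(\one[2\lambda])\|\Xi_\lambda\|^2$. Thus $\|P_H\Xi\|^2$ is the coefficient of $x^\mu$ on the left side of Theorem \ref{thm2} (3).

We now compute it directly, as the sum of $|\mathcal O\cap\mathcal Y|^2/|\mathcal O|$ over the $H$-orbits $\mathcal O$ of flags. Regard $V$ as an $\F_{q^2}$-space through $j_-$, so that $j_+$ is a semilinear involution. For $\mathcal F\in\mathcal Y$, the number of simultaneous $\F_{q^2}$-splittings of $\mathcal F$ and $j_+\mathcal F$ is a power of $q$, hence odd. So there is a splitting $V=\bigoplus V_{ik}$ with $j_+V_{ik}=V_{ki}$.

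It follows that the orbits of $H\cap K=\GL_n$ on $\mathcal Y$ are classified by the symmetric matrices $m_{ik}=\dim_{\F_{q^2}}V_{ik}$ with row sums $\mu$. This matrix is an invariant of the $H$-orbit, so each non-empty $\mathcal O\cap\mathcal Y$ is a single $\GL_n$-orbit. Since $|H|=|\GL_n|^2$, it contributes $|{\rm Stab}_H\mathcal F|/|{\rm Stab}_{H\cap K}\mathcal F|^2$.

Let $\mathcal A$ be the algebra of $\F_q$-linear maps preserving both flags. The centralizer of $j_-$ in $\mathcal A$ has half the dimension of $\mathcal A$. Multiplication by $j_-$ exchanges the two eigenspaces of ${\rm Ad}\,j_+$, both in $\mathcal A$ and in this centralizer. So the centralizers of $j_+$ and of $\{j_+,j_-\}$ in $\mathcal A$ have dimensions in the ratio $2:1$. The same holds in the block diagonal subalgebra of $\mathcal A$, and hence in the radical. Therefore the unipotent radicals cancel in our quotient.

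The reductive parts of the two stabilizers are
\[
\prod_i\GL_{m_{ii}}^2\times\prod_{i<k}\GL_{2m_{ik}}\qquad\text{and}\qquad\prod_i\GL_{m_{ii}}\times\prod_{i<k}\GL_{m_{ik}}(\F_{q^2}).
\]
By \eqref{eq-ratio} we obtain
\[
\|P_H\Xi\|^2=\sum_{(m_{ik})}\prod_{i<k}\frac{(\tl;\q)_{m_{ik}}}{(\q;\q)_{m_{ik}}}.
\]
By the $\q$-binomial theorem, this is the coefficient of $x^\mu$ on the right side of Theorem \ref{thm2} (3).

It remains to prove positivity. Since $\q=\tl^2$, we have
\[
\frac1{1-x}=\frac{(\tl x;\q)_\infty}{(x;\q)_\infty}\cdot\frac{(\tl^2x;\q)_\infty}{(\tl x;\q)_\infty}.
\]
By Macdonald's Littlewood identity \cite[p.~349]{mac}, the right side of (3) is therefore
\[
\Bigl(\sum_m\tl^mg_m\Bigr)\Bigl(\sum_\nu b_\nu^{\rm el}P_\nu\Bigr),\qquad b_\nu^{\rm el}=\prod_{l\text{ even}}\frac{1-\q^a\tl^{l+1}}{1-\q^{a+1}\tl^l}>0,
\]
where the product is over the boxes of $\nu$ with even leg. The Pieri coefficients of $g_mP_\nu$ \cite[VI.6]{mac} are non-negative for $0<\q,\tl<1$. So the coefficient of $P_\lambda$ is at least $b_\lambda^{\rm el}$. This proves Part (3).

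\section{Basic representations}\label{sec-basic}

For a non-trivial multiplicative character $\psi$ of a finite extension $\mathbb K$ of $\F_q$, and for a cuspidal representation $\rho$ of $\GL_D$, put
\[
\mathcal S(\psi)=\sum_{z\in\mathbb K^\times}\psi(\alpha z^{-1}-z),\qquad \Sigma(\rho)=\sum_{z\in\GL_D}\chi_\rho(\alpha z^{-1}-z).
\]
Characters are extended by zero to singular arguments.

\begin{lemma}\label{lem-sum}
Let $\rho$ be attached to a non-trivial character $\psi$ of $\F_{q^D}^\times$. Then
\[
\frac{\Sigma(\rho)}{|\GL_D|}=\begin{cases}1-\mathcal S(\psi)/(q^D-1)&\text{if $\rho$ is self-dual and $D$ is even,}\\(-1)^{D-1}\mathcal S(\psi)/(q^D-1)&\text{otherwise.}\end{cases}
\]
\end{lemma}

\begin{proof}
Recall Green's formula \cite{green55}. The value $\chi_\rho(g)$ is zero unless the characteristic polynomial of $g$ is a power of an irreducible polynomial $F$. In that case, let $Q=q^{\deg F}$ and $\ell=\dim_{\F_Q}\ker F(g)$. Then
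\[
\chi_\rho(g)=(-1)^{D-1}\prod_{i=1}^{\ell-1}(1-Q^i)\sum_{F(y)=0}\psi(y).
\]

The ring $\F_q[z,z^{-1}]$ is free of rank two over $\F_q[y]$, where $y=\alpha z^{-1}-z$. Fix $F$, and let $\mathcal O$ be the $F$-adic completion of $\F_q[z,z^{-1}]$. It is a product of at most two discrete valuation rings. For a finite $\mathcal O$-module $M$, let $|M|$ be its length over $\F_q[y]$, and let $\ell(M)$ be the $\F_Q$-dimension of the kernel $M[F]$ of $F(y)$. Put
\[
\mathcal Z(w,X)=\sum_{[M]}\frac{(w;Q)_{\ell(M)}X^{|M|}}{|\Aut M|},\qquad \mathcal Z_0(X)=\mathcal Z(0,X).
\]
The contribution of $F$ to $\Sigma(\rho)/|\GL_D|$ is $(-1)^{D-1}\sum_{F(y)=0}\psi(y)$ times the coefficient of $X^{D/\deg F}$ in $-\partial_w\mathcal Z|_{w=1}$.

By the $Q$-binomial theorem, $(w;Q)_{\ell(M)}$ is the sum of $(-w)^{\dim U}Q^{\binom{\dim U}2}$ over the $\F_Q$-subspaces $U\subset M[F]$. Let $M_0=U+zU$ be the submodule generated by $U$. Finite $\mathcal O$-modules satisfy $|{\rm Ext}^1|=|{\rm Hom}|$. So, by Riedtmann's formula, summing over $M$ for a given pair $(M_0,U)$ produces the factor $\mathcal Z_0(X)$.

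Next, $U_0=U\cap z^{-1}U$ is a submodule, since $z$ is quadratic over $\F_Q$ on $M[F]$. The pair $(M_0,U)$ is equivalent to the $\mathcal O/F$-module $U_0$ together with the vector space $U\supset U_0$: the module $M_0$ is freely generated by $U$ subject to the given action on $U_0$. Let $i=\dim U_0$ and $l=\dim U/U_0$. Then $|M_0|=i+2l$, and the pair has $|\Aut U_0|\,|\GL_l(\F_Q)|\,Q^{il}$ automorphisms. Since $\binom{i+l}2=\binom i2+\binom l2+il$, we obtain
\[
\mathcal Z(w,X)=\mathcal Z_0(X)A(wX^2)B(wX),\qquad A(X)=\sum_l\frac{(-X)^l}{\Pi_l(Q)}=\exp\sum_{r\ge1}\frac{-X^r}{r(Q^r-1)},
\]
for some power series $B$. We eliminate $B$ by means of $\mathcal Z(1,X)=1$, and find
\[
-\partial_w\mathcal Z|_{w=1}=\frac{X\mathcal Z_0'(X)}{\mathcal Z_0(X)}-\sum_{r\ge1}\frac{X^{2r}}{Q^r-1}.
\]

For a discrete valuation ring with residue field of order $Q'$, Hall's formula reads
\[
\sum_{[M]}\frac{X^{{\rm length}\,M}}{|\Aut M|}=\exp\sum_{r\ge1}\frac{X^r}{r(Q'^r-1)}.
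\]
Hence $X\mathcal Z_0'/\mathcal Z_0=\sum_rn_rX^r/(Q^r-1)$, where $n_r$ is the number of $z\in\F_{Q^r}$ above a given root of $F$. Summing over $F$, we get
\[
(-1)^{D-1}\frac{\Sigma(\rho)}{|\GL_D|}=\frac{\mathcal S(\psi)}{q^D-1}-\frac1{q^{D/2}-1}\sum_{y\in\F_{q^{D/2}}^\times}\psi(y),
\]
where the last term is omitted for odd $D$. For even $D$, the character $\psi$ is trivial on $\F_{q^{D/2}}^\times$ exactly when $\rho$ is self-dual.
\end{proof}

\begin{proposition}\label{prop-basic}
We have $C(\tau)=|\mathcal S(\theta)|^2$ in types I and III, and $C(\tau)=2u-\mathcal S(\psi)$ in type II.
\end{proposition}

\begin{proof}
Let $\rho$ be a cuspidal representation of $\GL_D$ and let $V=S^D$. Define $\zeta^\pm\in(\rho\times\rho^\vee)(V)$ as we defined $\zeta_2$: its component at $W$ is the canonical element attached to $j_\pm:W\to V/W$ if this map is invertible, and is zero otherwise. Then $\|\zeta^\pm\|^2=|Z_D^\pm|\dim\rho/|\GL_D|$.

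The map induced by $j_+$ is invertible precisely for the subspaces $W=\{(zw,w)\}$ with $z\in\GL_D$. Identify $V/W$ with $\F_q^D$ by $(w_1,w_2)\mapsto w_1-zw_2$. The maps induced by $j_+$ and $j_-$ are then $2z$ and $\alpha-z^2$. So $\langle\zeta^+,\zeta^-\rangle$ is $\Sigma(\rho)$ or its conjugate, up to a value of the central character.

In types I and III take $D=d$, with $\rho=\eta$ in type III. The vectors $\zeta^\pm$ lie in $\tau$, because $\eta\circ\det$ has no invariant vector for $H$ or $K$. Thus
\[
c(\tau)=\frac{|\Sigma(\rho)|^2}{|Z_d^-|(\dim\rho)^2}=\frac{|\mathcal S(\theta)|^2}{\Pi_d(q^2)},
\]
by Lemma \ref{lem-sum} and $\dim\rho=\Pi_{d-1}(q)$.

In type II take $\rho=\tau$ and $D=2d$. Then $\langle\zeta_2^+,\zeta_2^-\rangle=\Sigma(\tau)$. We compute this inner product a second time, from $b_\pm\zeta_2^\pm=v_2^\pm-\xi_2^\pm$. By \eqref{eq-proj},
\[
b_+b_-\Sigma(\tau)=\bigl((\nu_2-2)h_2+h_1*h_1\bigr)(S^{2d}).
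\]
Multiply by $\beta^2/\Pi_{2d}(q)=|Z_d^+||Z_d^-|/|\GL_{2d}|$ and use Proposition \ref{prop-rec}:
\[
\iota_+\iota_-(u-1)^2\frac{\Sigma(\tau)}{|\GL_{2d}|}=(\nu_2-1)x^2+\iota_+\iota_-(u-1)(\nu_2-2).
\]
By \eqref{eq-sign} we may drop the factors $\iota_+\iota_-$. Since $\nu_2=(u^2+1)/(u+1)$, this becomes
\[
\frac{\Sigma(\tau)}{|\GL_{2d}|}=1+\frac{ux^2-2u}{u^2-1}.
\]
Now compare with Lemma \ref{lem-sum} and use \eqref{eq-x}.
\end{proof}

\section{$L$-values and $\epsilon$-factors}\label{sec-L}

For a finite field $\mathbb K\supset\F_q$, we write $\eta$ also for its quadratic character, and $\eta_u$ for that of $\F_u$. Note that $\eta_u(\alpha)=(-1)^d$. For a character $\varphi$ of $\mathbb K^\times$ with $\varphi^2\ne1$, put $J(\varphi)=\sum_w\varphi(w)\eta(1-w)$. We use three standard facts \cite{bew}.
\begin{enumerate}
\item[(J1)] $|J(\varphi)|^2=|\mathbb K|$ and $J(\varphi\eta)=\eta(-1)\overline{J(\varphi)}$.
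\item[(J2)] $J(\varphi\circ{\rm Nm})=-J(\varphi)^2$ for the norm from the quadratic extension of $\mathbb K$.
\item[(J3)] If $\mathbb K=\F_{u^2}$ and $\varphi$ is trivial on $\F_u^\times$, then $J(\varphi)=u$.
\end{enumerate}
The last follows from Stickelberger's evaluation of the Gauss sum of such a character as $u\varphi(\xi)$, where $\xi\neq0$ has trace zero to $\F_u$.

Counting the solutions of $\alpha z^{-1}-z=y$ gives
\begin{equation}\label{eq-S1}
\mathcal S(\psi)=\sum_y\psi(y)\eta(y^2+4\alpha).
\end{equation}
This is zero if $\psi(-1)=-1$. If $\psi=\varphi^2$, the substitution $y^2=-4\alpha w$ and (J1) give
\begin{equation}\label{eq-S2}
\mathcal S(\varphi^2)=\eta(\alpha)\varphi(-4\alpha)\bigl(J(\varphi)+\eta(\alpha)\overline{J(\varphi)}\bigr).
\end{equation}

By the invariance of $L$-functions under induction, $L(s,E\otimes\sigma_\tau)=\mathcal L(\delta_\tau u^{-s})$, where $\mathcal L(X)$ is the $L$-function of $E$ over $\F_u(T)$ twisted by $\theta$.

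\begin{proposition}\label{prop-L}
If $\varepsilon_\tau=-1$, then $\mathcal L(X)=1-u^2X^2$. If $\varepsilon_\tau=1$, then $\mathcal L(X)=(1-\gamma X)(1-\bar\gamma X)$, where
\[
\gamma=\begin{cases}J(\varphi)^2,\text{ with }\varphi^2=\theta,&\text{if $T$ is split,}\\ \eta_u(-1)J(\varphi),\text{ with }\varphi^2=\psi,&\text{if $T$ is non-split.}\end{cases}
\]
In all cases $C(\tau)=u\,\mathcal L(\delta_\tau/u)$.
\end{proposition}

\begin{proof}
Over a field splitting $T$, the curve $E$ is the Legendre curve $Y^2=X(X+1)(X+y^2)$. Its bad fibres are at $y=0,\pm1,\infty$, and they are multiplicative. The twisting character is tamely and non-trivially ramified at $0$ and $\infty$. So the conductor has degree $6$, the Euler factors outside $T$ are trivial, and $\mathcal L$ is a polynomial of degree $2$. Thus
\[
\mathcal L(X)=1+A_1X+\tfrac12(A_1^2+A_2)X^2,\qquad A_r=\sum_{y\in T(\F_{u^r})}\theta({\rm Nm}\,y)\,a_y,
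\]
where $a_y$ is the trace of Frobenius. The double cover of $T$ defined by $\sqrt{t+2}$ is the squaring isogeny. Hence, if $\omega$ is the quadratic character of $T(\F_u)$, then
\[
a_y=-\omega(y)\sum_{w\in\F_u}\eta\bigl(w(w^2+tw+1)\bigr),\qquad y\in T(\F_u).
\]

Suppose that $T$ is split. Then $a_y=-\sum_w\eta(w(w+1)(w+y^2))$, so $A_1=0$ if $\theta(-1)=-1$. The substitution $v\mapsto-wv$ shows, as in \cite{chu}, that
\[
\sum_{v,w}\varphi(v)\eta(w(w+1)(w+v))=J(\varphi)^2.
\]
So $A_1=-J(\varphi)^2-\overline{J(\varphi)}{}^2$ if $\theta=\varphi^2$. Applying this over $\F_{u^2}$, we get for either kind of torus
\[
A_2=-J(\varphi')^2-\overline{J(\varphi')}{}^2,\qquad\varphi'^2=\theta\circ{\rm Nm}.
\]

Let $T$ be split and $\theta=\varphi^2$. The formula for $\mathcal L$ follows from (J2). By \eqref{eq-S2} and Proposition \ref{prop-basic}, $C(\tau)=2u-\delta_\tau(\gamma+\bar\gamma)$, as required.

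Let $T$ be split and $\theta(-1)=-1$. Then $\varphi'^u=\varphi'\eta$, so $J(\varphi')$ is real by (J1). Hence $A_2=-2u^2$, and $\mathcal L$ is as stated. Also $C(\tau)=0$ by \eqref{eq-S1}.

Now let $T$ be non-split, so that $\theta\circ{\rm Nm}=\psi=\varphi^2$. The map $z\mapsto(z^{1-u},z^{1+u})$ is two-to-one from $\F_{u^2}^\times$ onto the pairs $(y,v)$ with $\omega(y)=\eta_u(v)$. The norm of $z^2+4\alpha$ is $v^2+4\alpha tv+16\alpha^2$. Putting $v=4\alpha w$ in \eqref{eq-S1}, we find
\[
\mathcal S(\psi)=\sum_y\theta(y)\sum_{w\in\F_u^\times}\bigl(1+\eta_u(\alpha w)\omega(y)\bigr)\eta_u(w^2+tw+1)=u(1+\theta(-1))-\delta_\tau A_1.
\]

If $\theta(-1)=1$, then $\varphi$ is trivial on $\F_u^\times$. By (J3) and \eqref{eq-S2}, $\mathcal S(\psi)=2u$. So $A_1=0$, $A_2=-2u^2$ and $C(\tau)=0$.

If $\theta(-1)=-1$, then $\varphi$ restricts to $\eta_u$ on $\F_u^\times$, and \eqref{eq-S2} gives $\mathcal S(\psi)=\delta_\tau(\gamma+\bar\gamma)$. So $A_1=-\gamma-\bar\gamma$, $A_2=-\gamma^2-\bar\gamma^2$ and $C(\tau)=2u-\delta_\tau(\gamma+\bar\gamma)$.
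\end{proof}

This proves \eqref{eq-goal}, and completes the proof of Theorem \ref{thm2}. The coefficient of $X^2$ in $\mathcal L$ is $\varepsilon_\tau u^2$, so $\varepsilon_\tau$ is the sign of the functional equation. With Proposition \ref{prop-mult}, Theorem \ref{thm1} follows.

\begin{proof}[Proof of Theorem \ref{thm3}]
By Theorem \ref{thm1}, Part (1) means that $L(1,E\otimes\sigma_\pi)=0$.

The representation $\sigma_\pi$ factors through ${\rm Gal}(k'/k)$ for a Galois extension $k'=\F_{q'}(y^{1/N})$ with $p\nmid N$. Let $\sigma$ be an irreducible representation of this group. Its multiplicity in $E(k')\otimes\mathbb C$ is at most ${\rm ord}_{s=1}L(s,E\otimes\sigma)$, because the Mordell--Weil group embeds equivariantly in the Frobenius invariants of $\ell$-adic cohomology. Ulmer \cite[Corollary 11.3]{ulm} proved that the rank of the Legendre curve over $k'$ equals the order of vanishing of its $L$-function. So all these inequalities are equalities, and (1) is equivalent to (2).

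For (3) we may take $\pi=\tau$ with $\varepsilon_\tau=1$. By Proposition \ref{prop-L}, we have to decide when $\gamma=\delta_\tau u$. Let $e$ be the order of $\theta$, and choose $\varphi$ of order $2e$. By \cite[Proposition 4.1]{chu}, the number $J(\varphi)^2/|\mathbb K|$ is a root of unity if and only if $p$ is balanced modulo $2e$, and in that case it is $1$. So it suffices to show that $\gamma=u$ when $p$ is balanced.

This is clear if $T$ is split. Let $T$ be non-split, so that $J(\varphi)=\pm u$. Since $\varphi^{u+1}=\eta$, multiplication by $u$ acts on $(\mathbb Z/2e\mathbb Z)^\times$ as $a\mapsto e-a$, which preserves the interval $(0,e)$. Write $u=p^g$. As $p$ is balanced, exactly $g$ of the residues $p^i$ with $0\le i<2g$ lie in $(0,e)$. They come in pairs $p^i,p^{i+g}$, so $g$ is even. Hence $\eta_u(-1)=1$ and $e\equiv2\bmod4$.

Write $\varphi=\varphi_4\varphi_0$, where $\varphi_4$ has order $4$ and $\varphi_0$ has odd order $e/2>1$ dividing $u+1$. We have
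\[
J(\varphi)=\sum_y\varphi(1-y^2)=1+2\sum_{\{\pm y\},\,y\ne0}\varphi(1-y^2).
\]
So $J(\varphi)\equiv J(\varphi_0)$ modulo $2(1-\sqrt{-1})$, and $J(\varphi_0)=u$ by (J3). As $u$ is odd, this excludes $J(\varphi)=-u$.
\end{proof}

\section{Examples}

\subsection{} The orthogonality relations give $\sum_\pi\dim\pi\cdot c(\pi)=|G||H\cap K|/|H||K|$, which provides an independent check. Take $G=\GL_4(\F_3)$. Let $\tau$ be the self-dual cuspidal representation of $\GL_2(\F_3)$, for which $C(\tau)=8$. Let $\tau'$ be the cuspidal representation of $G$ attached to a character of order $10$, for which $\gamma=1\pm4\sqrt{-5}$. Our formulas give the following non-zero values.
\[
\begin{array}{c|cccccccc}
\pi&\one[(4)]&\one[(2,2)]&\one[(2)]\times\tau&\eta[(2,2)]&\eta[(1^4)]&\tau[(2)]&\tau[(1,1)]&\tau'\\\hline
\dim\pi&1&90&260&90&729&52&468&416\\
C(\pi)&640&68&64&36&64/9&196&16&16
\end{array}
\]
The sum of the numbers $\dim\pi\cdot C(\pi)$ is $56160$. This agrees with $\Pi_2(9)\,|G||H\cap K|/|H||K|=640\cdot351/4$.

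\subsection{}\label{ex-13} Let $\pi$ be the cuspidal representation of $\GL_4(\F_{13})$ attached to a character of order $10$. Then $\varepsilon_\pi=\delta_\pi=1$. The subgroup $\langle13\rangle=\{1,9,13,17\}$ is balanced modulo $20$. So $v_H$ and $v_K$ are orthogonal, although the field is prime and the sign is $+1$.

\subsection{} In \cite{aj}, a computation shows that the invariant vectors are orthogonal in the principal series of ${\rm PGL}_2(\F_{289})$ attached to a character of order $12$. This representation has sign $+1$ and is not a base change. The reason for the vanishing is that $\{1,17\}$ is balanced modulo $24$.

\subsection{} Let $F$ be a $p$-adic field with ring of integers $\mathfrak o$ and residue field $\F_q$, and let $F'$ be its unramified quadratic extension. Let $\pi$ be a self-dual cuspidal representation of $G$. Let $\widetilde\pi$ be the depth zero supercuspidal representation of ${\rm PGL}_{2n}(F)$ compactly induced from $\pi$. Embed $\GL_n(F')$ by means of a lift of $j_-$.

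The matrix coefficients of vectors in $\pi\subset\widetilde\pi$ are supported on $F^\times\GL_{2n}(\mathfrak o)$. Give the maximal compact subgroup of $\GL_n(F')/F^\times$ volume one. Then
\[
\int_{\GL_n(F')/F^\times}\langle\widetilde\pi(g)v_H,v_H\rangle\,dg=c(\pi)=\frac{q^n}{\Pi_n(q^2)}\,L(1,E\otimes\sigma_\pi).
\]
The same integral for $v_K$ equals $1$, and the $\GL_n(F')$-invariant linear form on $\widetilde\pi$ is unique up to scalars \cite{guo97}. So Theorem \ref{thm3} decides exactly when $v_H$ is a test vector for this form. For $n=1$ this is the depth zero question of \cite{vat}, with trivial character and for this embedding of the torus.

\end{document}
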